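# Optical Control of All Dipolar Spin Couplings in Ultracold Magnetic Atoms via an Inner-Shell Hz Transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** The clock-like line of bosonic erbium at 1299 nm has been used to set the populations of the 13 ground-state sublevels and to close one spin-exchange channel. We show theoretically that, for atoms in a lattice, the same line can set the entire pair interaction. Splitting each atom between the ground and clock manifolds makes all 14196 exchange-symmetric two-body couplings programmable with global pulses. This includes the isotropic coupling, which no global sequence within the ground manifold can produce. For every target, our explicit sequences come within a factor of 26 of the best possible strength, and this factor stays bounded as the spin grows. As an application, we close all 144 spin-exchange channels and obtain a pure spin-6 Ising model within 11% of the optimal strength. Finally, we determine the least clock-state occupation that any target requires, exactly for one sign of the isotropic coupling and to 2.1% for the other.

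## I. Introduction

Lattices of large spins can host Heisenberg, multipolar and SU($n$) magnets that have no spin-1/2 counterpart. Magnetic atoms are natural candidates for realizing them, since they combine many Zeeman sublevels with a long-range dipole-dipole interaction (DDI) [1–3]. To exploit this, one must control both the state of each spin and the coupling between spins.

Claude *et al.* addressed both tasks in bosonic erbium [4], using the Hz-wide transition at 1299 nm [5]. They prepared chosen spin populations with Rabi pulses. They also used a light shift to suppress the exchange process $(-4,-4)\to(-5,-3)$. Control of single high-dimensional spins has since advanced further [6,7], but control of their interaction faces three obstacles.

First, a uniform light shift cannot detune the swaps $|m,m+1\rangle\leftrightarrow|m+1,m\rangle$. Second, global pulses conserve the isotropic part of a pair interaction [8,9], also when their duration is finite [10]. This part vanishes for the DDI, which excludes the Ising, Heisenberg and SU(13) models on the full spin. Third, the general results on reachable interactions leave the strength open. The closest one, by Gong, Votto and Choi [11], reaches targets without an isotropic part up to an unspecified scale factor, which is then optimized numerically. It also gives arbitrary couplings between separately addressed subensembles, but the conservation law persists within each of them.

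Here we remove these obstacles with the 1299-nm line. The idea is to create the two subensembles of Ref. [11] inside every atom, as a superposition of the ground and clock manifolds. It is known that ancillas can assist Hamiltonian simulation [12] and that the isotropic part depends on which sublevels are used [13]. Our contribution is a construction for all targets, with matching bounds on its cost. In Sec. II, we define the model. In Sec. III, we synthesize an arbitrary pair interaction at nearly optimal strength. In Sec. IV, we inhibit all spin exchange. In Sec. V, we find the unavoidable occupation of the clock state. All results are analytical.

## II. Model and optical control

The ground manifold $|g,m\rangle$ has $J=6$ and dimension $d=13$. The clock manifold $|e,m\rangle$ has $J'=7$ and decay rate $\Gamma=2\pi\times0.9$ Hz. The ratio of their Landé factors is $r=g_{J'}/g_J=1.0826$, which gives a differential Zeeman splitting $\delta\approx2\pi\times255$ kHz at 1.9 G [4]. We write $J_a$ and $J'_a$ for the spin operators of the two manifolds, each extended by zero on the other, and we set $Z=J_z+rJ'_z$.

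We consider atoms pinned at positions $\mathbf R_i$ in a deep, state-insensitive lattice, with spin relaxation tuned off resonance. The secular DDI is $\sum_{i<j}V_{ij}h_{ij}$, where

$$h=Z\otimes Z-\tfrac12\sum_{a=x,y}\left(J_a\otimes J_a+r^2J'_a\otimes J'_a\right)\tag{1}$$

and $V_{ij}=\mu_0g_J^2\mu_B^2(1-3\cos^2\theta_{ij})/(4\pi R_{ij}^3)$. Flip-flops between a ground-state atom and a clock-state atom are absent because they are detuned by $\delta$. We omit radiative terms of order $\Gamma$ from the dynamics and return to their cost in Sec. V.

The line $|g,m\rangle\leftrightarrow|e,m+\nu\rangle$, with $\nu=0,\pm1$, lies at the offset $\delta(m+13.1\,\nu)$. All 39 lines are therefore separated by at least $\delta$, and we treat them as resolved. They connect all 28 levels, so every element of SU(28) is a finite product of resonant Rabi pulses [14]. With all tones in one beam, the position dependence of the laser phase amounts to a local phase on the clock manifold, which leaves $h$ unchanged.

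Pulses can thus store an $n$-level logical spin through any isometry $W:\mathbb C^n\to\mathbb C^{28}$. We call $W$ a *frame*, and a *ground frame* if it avoids the clock manifold. In this frame the pair interaction is

$$h_W=(W^\dagger\otimes W^\dagger)\,h\,(W\otimes W).$$

Our targets form the space $\mathcal H_n$ of operators $H=\sum_{\mu\nu}c_{\mu\nu}T_\mu\otimes T_\nu$. Here the $T_\mu$ are an orthonormal basis of traceless Hermitian $n\times n$ matrices, and $c$ is real and symmetric. The dimension of $\mathcal H_{13}$ is 14196. A sequence of frames $W_k$ with dwell times $t_k\ge0$ *realizes* $H$ if

$$\sum_k t_k\,h_{W_k}=H.\tag{2}$$

This is the usual average-Hamiltonian criterion [9,15]. Rapid repetition of the sequence simulates $\sum_{i<j}V_{ij}H_{ij}$, slowed down by the factor $\sum_kt_k$. Appendix A removes leakage from the logical space and bounds the error.

We denote by $\tau(H)$ the infimum of $\sum_kt_k$, so that $1/\tau$ is the best achievable strength. Our constructions satisfy Eq. (2) exactly. Our lower bounds also cover continuous drives, and they hold even if additional one-body terms are tolerated.

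The isotropic part of $H$ is measured by $\sigma(H)=\operatorname{tr}c$. We extend $\sigma$ linearly to operators with one-body terms through

$$\sigma(A\otimes B)=\operatorname{tr}AB-\frac{\operatorname{tr}A\,\operatorname{tr}B}{n}.\tag{3}$$

For $n=13$, every ground frame has $\sigma(h_W)=(1-\frac12-\frac12)\operatorname{tr}J_z^2=0$. This is the conservation law mentioned above.

## III. Coherent control of spin couplings

In this section $n=d=2J+1$, and we allow any integer $J\geq1$ with $J'=J+1$ and $r\ge1$. Let $\mathcal O$ be the set of $d\times d$ matrices $U^\dagger J_zU$ with $U$ unitary. It is closed under a change of sign and spans the traceless Hermitian matrices. We measure the size of a target by the norm

$$\|H\|_J=\min\Big\{\sum_k\lambda_k:\ H=\sum_k\lambda_k\frac{A_k\otimes B_k+B_k\otimes A_k}{2},\ \ \lambda_k\ge0,\ \ A_k,B_k\in\mathcal O\Big\}.\tag{4}$$

For example, $\|J_z\otimes J_z\|_J=1$.

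**Theorem 1.** *Every $H\in\mathcal H_d$ can be realized with global pulses, and*

$$\frac{\|H\|_J}{2\xi^2}\le\tau(H)\le\frac4r\,\|H\|_J,\qquad \xi=\frac{3r(d+2)}{2d}.\tag{5}$$

*The two bounds differ by the factor $18r(1+2/d)^2$, which is below 26 for erbium.*

*Construction.* Take one term of Eq. (4), with $A=U^\dagger J_zU$ and $B=U'^\dagger J_zU'$. Let $W_g$ apply $U$ and store the result in the levels $|g,m\rangle$. Let $W_e$ apply $U'$ and store the result in the levels $|e,m\rangle$ with $|m|\le J$. Their ranges are orthogonal, so

$$W_0=(W_g+W_e)/\sqrt2$$

is a frame. No operator in Eq. (1) connects the two manifolds. Hence $W_0^\dagger ZW_0=(A+rB)/2$, and

$$h_{W_0}=\tfrac14\left[h_{W_g}+h_{W_e}+r\,(A\otimes B+B\otimes A)\right].\tag{6}$$

The last term contains two independent unitaries, although all atoms see the same pulses.

To remove the other two terms, let $G$ be the spin rotation that cyclically permutes the axes $x,y,z$. For any frame $W$ contained in a single manifold, the three-axis identity of Ref. [16] gives

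$$h_W+h_{GW}+h_{G^2W}=0.\tag{7}$$

We dwell for a time 1 in $W_0$, and for a time $1/4$ in each of $GW_g$, $G^2W_g$, $GW_e$ and $G^2W_e$. These five frames take a total time 2 and yield exactly

$$\frac r4\,(A\otimes B+B\otimes A).\tag{8}$$

A term of weight $\lambda_k$ in Eq. (4) thus costs $4\lambda_k/r$. Summing over the terms proves the upper bound.

*Lower bound.* For a traceless Hermitian matrix $M$ with eigenvalues $\mu_1\ge\dots\ge\mu_d$, define

$$s(M)=\max_{1\le k<d}\frac{\mu_1+\dots+\mu_k}{k(d-k)/2}.\tag{9}$$

The denominator is the sum of the $k$ largest eigenvalues of $J_z$, so the spectrum of $M/s(M)$ is majorized by that of $J_z$. A majorized vector is a convex combination of permutations of the majorizing one [17]. Therefore $M/s(M)$ lies in the convex hull of $\mathcal O$, and

$$\|\pm M\otimes M\|_J\le s(M)^2.\tag{10}$$

We now rewrite Eq. (1) as

$$h=Z\otimes Z-\tfrac14\sum_{a=x,y}\sum_\pm(J_a\pm rJ'_a)\otimes(J_a\pm rJ'_a).\tag{11}$$

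The absolute values of the five coefficients add up to 2, and each of the five one-atom operators has the spectrum of $Z$. Let $Y$ be one of them, let $y_1\ge\dots\ge y_d$ be the eigenvalues of $W^\dagger YW$, and let $M$ be the traceless part of $W^\dagger YW$.

Write $z_k$ for the mean of the $k$ largest eigenvalues of $Z$. Cauchy interlacing and the symmetry of the spectrum of $Z$ give

$$\sum_{i\le k}\mu_i=\frac{d-k}{d}\sum_{i\le k}y_i-\frac kd\sum_{i>k}y_i\le\frac{k(d-k)}{d}\,(z_k+z_{d-k}).$$

The magnetic quantum numbers of the two manifolds, in decreasing order, are $J+1,J,J,J-1,J-1,\dots$. For $j<d$, the $j$th largest eigenvalue of $Z$ is therefore at most $r[J+1-(j-1)/2]$. It follows that $z_k\le r[J+1-(k-1)/4]$, and so $z_k+z_{d-k}\le3r(d+2)/4$. Thus $s(M)\le\xi$.

By Eqs. (10) and (11), the two-body part of every $h_W$ has norm at most $2\xi^2$. The triangle inequality applied to Eq. (2) completes the proof. ∎

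A sequence can be written down without solving the minimization in Eq. (4). Diagonalizing $c$ gives $H=\sum_\mu c_\mu M_\mu\otimes M_\mu$. Expanding each $M_\mu$ in permutations of $J_z$, in its own eigenbasis, then yields a sequence of duration $(4/r)\sum_\mu|c_\mu|s(M_\mu)^2$. The guarantee of Theorem 1 refers to an optimal expansion.

Magnetic-field gradients extend the construction to individual bond directions, through the Fourier filtering known for qubits [18,19]. Appendix B shows that $V(\boldsymbol\rho)\sum_iA_iB_{i+\boldsymbol\rho}$ can be isolated with slowdown $16/r$, for any lattice vector $\boldsymbol\rho$ and any $A,B\in\mathcal O$. In a plane perpendicular to the field, $V(\boldsymbol\rho)$ never vanishes. Every translation-invariant two-body interaction of finite range then becomes accessible, with a slowdown independent of the system size.

## IV. Inhibition of all spin exchange

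We return to $J=6$. The ground-state DDI has 144 exchange amplitudes $|m,m'+1\rangle\to|m+1,m'\rangle$, with $-6\le m,m'\le5$. Uniform light shifts leave the twelve swaps with $m=m'$ unchanged. In fact, no sequence of ground frames can remove the exchange while retaining the Ising term, since $\sigma(J_z\otimes J_z)=182\neq0$.

The clock manifold provides a simple solution. Consider the 15-dimensional space

$$\mathcal N=\operatorname{span}\{\,|g,m\text{ even}\rangle,\ |e,m\text{ odd}\rangle\,\}.$$

It contains no two adjacent sublevels of the same manifold. All transverse operators in Eq. (1) therefore have vanishing matrix elements within $\mathcal N$, and every frame into $\mathcal N$ gives

$$h_W=(W^\dagger ZW)\otimes(W^\dagger ZW).$$

One six-tone $\pi$ pulse, driving $|g,m\rangle\to|e,m\rangle$ for odd $m$, reaches such a frame. Together with the phase kicks of Appendix A, which act on the empty levels, it closes all 144 channels for every spin composition. The remaining Ising interaction has moments $m$ for even $m$ and $rm$ for odd $m$.

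We can also make the moments exactly equidistant. The Fan–Pall theorem [20] states that a Hermitian matrix with eigenvalues $\beta_1\ge\dots\ge\beta_{15}$ has a 13-dimensional compression with eigenvalues $\alpha_1\ge\dots\ge\alpha_{13}$ if and only if $\beta_k\ge\alpha_k\ge\beta_{k+2}$ for all $k$. For $Z$ on $\mathcal N$ and the target $\frac65J_z$, the values are:

| $k$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|
| $\beta_k$ | 7.58 | 6 | 5.41 | 4 | 3.25 | 2 | 1.08 |
| $\alpha_k$ | 7.2 | 6 | 4.8 | 3.6 | 2.4 | 1.2 | 0 |
| $\beta_{k+2}$ | 5.41 | 4 | 3.25 | 2 | 1.08 | 0 | −1.08 |

The remaining inequalities follow by symmetry. A single frame thus gives $h_W=1.44\,J_z\otimes J_z$, which is stronger than the native Ising term.

To see that this is nearly optimal, take two logical states $\phi,\chi$ and define

$$D(H)=\langle\phi\phi|H|\phi\phi\rangle+\langle\chi\chi|H|\chi\chi\rangle-2\langle\phi\chi|H|\phi\chi\rangle.\tag{12}$$

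This functional vanishes on symmetric one-body terms and gives $D(M\otimes M)=(\langle M\rangle_\phi-\langle M\rangle_\chi)^2$. Equation (1) then implies $D(h_W)\le(14r)^2$ for every frame. Choosing $\phi,\chi=|\pm6\rangle$ gives $D(J_z\otimes J_z)=144$. Consequently,

$$1.44\le\frac1{\tau(J_z\otimes J_z)}\le\frac{49r^2}{36}<1.596.\tag{13}$$

Three rotated copies of this frame produce any spin-6 XYZ interaction $\sum_a\lambda_aJ_a\otimes J_a$ with $\lambda_a\ge0$, including the Heisenberg point. Averaging the frame over a unitary 2-design produces the SU(13) interaction $F-1/13$, where $F$ swaps the two spins. Since the average of $J_z\otimes J_z$ is $\frac{182}{168}(F-1/13)$, its strength is at least $39/25$. Theorem 1 supplies the opposite signs.

Smaller spins $S=\frac12,1,\frac32,2,3$ need only ground frames. The frame $|m_S\rangle\mapsto|g,6m_S/S\rangle$ uses no adjacent levels and gives $(36/S^2)\,S_z\otimes S_z$. Its rotation by $G$ gives $-(18/S^2)\,S_z\otimes S_z$.

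Both strengths are exactly optimal among sequences of ground frames. Indeed, a ground frame has $D(h_W)=\Delta_z^2-\frac12(\Delta_x^2+\Delta_y^2)$, where $\boldsymbol\Delta$ is the difference of two mean spin vectors. Since $|\boldsymbol\Delta|\le12$, we have $-72\le D(h_W)\le144$. On the other hand, $D(S_z\otimes S_z)=4S^2$ for $\phi,\chi=|\pm S\rangle$.

## V. Occupation of the clock state

Time spent in the clock manifold causes spontaneous emission, so we ask how much of it is necessary. Let $\Pi_e$ project onto that manifold. We define $\varepsilon(H)$ as the infimum of

$$\frac1n\sum_kt_k\operatorname{tr}(W_k^\dagger\Pi_eW_k)$$

over all sequences that realize $H$. Averaged over the logical levels, simulating $H$ for a time $t$ then costs at least $\Gamma\varepsilon t$ decays per atom, to first order in $\Gamma$.

**Theorem 2.** *For erbium, ground frames realize every $H\in\mathcal H_n$ with $n\le12$, and every $H\in\mathcal H_{13}$ with $\sigma(H)=0$. For the remaining $H\in\mathcal H_{13}$,*

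$$\varepsilon(H)=\frac{|\sigma(H)|}{13\,(66+84r)}\qquad\text{if }\sigma(H)<0,\tag{14}$$

$$\frac{\sigma(H)}{13\,(42+49r^2)}\le\varepsilon(H)\le\frac{\sigma(H)}{13\,(40+49r^2)}\qquad\text{if }\sigma(H)>0.\tag{15}$$

*Proof.* The case $n=13$, $\sigma=0$ agrees with the statement in Ref. [11], and we verify it for the DDI in Appendix C.

For $n\le12$, regard $H$ as an element of $\mathcal H_{13}$. Choose a logical level $u$ and a spare level $v$, and set $K=|u\rangle\langle v|+|v\rangle\langle u|$. The operator $H-\frac12\sigma(H)\,K\otimes K$ has $\sigma=0$ and compresses to $H$ on the logical levels. Restricting the ground frames that realize it proves the first claim.

For $n=13$, Appendix D shows that every frame obeys

$$-(66+84r)\,w\le\sigma(h_W)\le(42+49r^2)\,w,\qquad w=\operatorname{tr}(W^\dagger\Pi_eW).\tag{16}$$

Applying $\sigma$ to Eq. (2) gives both lower bounds on $\varepsilon$.

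For the upper bounds we use two frames, each of which leaves the levels not listed in $|g,m\rangle$. We evaluate $\sigma$ for them with Eq. (D1).

- The frame $|\pm1\rangle\mapsto|e,\pm7\rangle$ has $w=2$ and $\sigma(h_W)=80+98r^2$.
- The frame $|\pm6\rangle\mapsto\sqrt{1-\eta}\,|g,\pm6\rangle+\sqrt\eta\,|e,\mp7\rangle$ has $w=2\eta$ and $\sigma(h_W)=-2\eta(66+84r)+O(\eta^2)$.

In both cases all compressed spin operators are traceless, so $h_W\in\mathcal H_{13}$. We dwell for the time $\sigma(H)/\sigma(h_W)$ in the frame with the appropriate sign. The remainder has $\sigma=0$ and is realized by ground frames. Letting $\eta\to0$ in the second case completes the proof. ∎

Of the 14196 couplings, a single one therefore fixes the least occupation. The spin-6 Heisenberg interaction $\sum_aJ_a\otimes J_a$ has $\sigma=546$ and needs $0.422<\varepsilon<0.432$. The SU(13) interaction $F-1/13$ has $\sigma=168$ and needs $\varepsilon\approx0.13$. Giving up one level removes the need to occupy the clock state between pulses.

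## VI. Conclusion

We have shown that the 1299-nm transition controls every pair coupling of bosonic erbium in a lattice, beyond the populations and the single exchange channel controlled in Ref. [4]. The clock manifold lifts the conservation law that restricts global pulse sequences. Our constructions are optimal in strength up to a constant for all targets, and optimal in clock-state occupation to 2.1%. We do not claim that one sequence attains both optima.

These results hold within the model of Sec. II and in the limit of fast pulses. At a spacing of 266 nm, $V/2\pi\hbar\approx0.93$ Hz and the largest native Ising coupling is about 34 Hz. A Rabi $\pi$ pulse takes about 25 μs [4]. The few-frame sequences of Sec. IV are thus the natural first test. A generic target needs of order $10^4$ frames, and hence much faster pulses and a very stable magnetic field. Our scheme does not address spin relaxation in a bulk gas.

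Theorem 1 applies to any resolved $J\to J+1$ clock line with $r>1$. The 1001-nm line of dysprosium [21] is a natural further candidate.

## Appendix A: Leakage and averaging error

Let $\Pi$ project onto the logical levels, and complete each $W_k$ to a unitary $U_k$ on all 28 levels. We replace $U_k$ by the three unitaries

$$U_k\left[\Pi+e^{2\pi ij/3}(1-\Pi)\right],\qquad j=0,1,2,$$

each held for one third of the dwell time. A two-body term changes the number of atoms outside the logical space by at most two. The sum over $j$ therefore cancels every term that changes this number. The averaged Hamiltonian $\bar H$ preserves the many-body logical space, where it equals $\sum_{i<j}V_{ij}H_{ij}/\tau$ with $\tau=\sum_kt_k$.

Set $\Lambda=\|h\|\sum_{i<j}|V_{ij}|/\hbar$, and let one cycle have free evolution time $T$ and total pulse time $T_p$. Neglecting the DDI during the pulses changes the propagator by at most $\Lambda T_p$ in operator norm. The remaining propagator and $e^{-i\bar HT/\hbar}$ each differ from $1-i\bar HT/\hbar$ by at most $\Lambda^2T^2/2$.

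Simulating a time $t$ takes $\tau t/T$ cycles, so the total error is at most $\tau t\Lambda(\Lambda T+T_p/T)$. For $T=\sqrt{T_p/\Lambda}$ this equals $2\tau t\Lambda\sqrt{\Lambda T_p}$, which vanishes for fast pulses.

## Appendix B: Selection of bonds

A gradient pulse applies $e^{-i\mathbf q\cdot\mathbf R_iZ}$. Two such pulses, separated by a global reversal of $m$ in the clock manifold, rotate the two manifolds by independent angles linear in $\mathbf R_i$. Global pulses change the rotation axis and add constant angles. In Sec. III we may therefore replace $U$ by $e^{-i\vartheta_iJ_y}U$ and $U'$ by $e^{-i\vartheta'_iJ_y}U'$, with

$$\vartheta_i=\pm(\mathbf q\cdot\mathbf R_i+\alpha),\qquad\vartheta'_i=\pm(\mathbf q\cdot(\mathbf R_i-\boldsymbol\rho)+\alpha).$$

Equation (7) is an operator identity on each manifold, so it also holds for site-dependent frames. After averaging over the two independent signs, the five frames give

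$$\frac r4\sum_{i\ne j}V_{ij}\cos\vartheta_i\cos\vartheta'_j\,A_iB_j.$$

Averaging over $\alpha\in\{0,\pi/2\}$ turns the product of cosines into $\frac12\cos[\mathbf q\cdot(\mathbf R_j-\mathbf R_i-\boldsymbol\rho)]$. We finally average $\mathbf q$ over the discrete Fourier grid of a box more than twice as large as the sample. Only $\mathbf R_j-\mathbf R_i=\boldsymbol\rho$ survives. A total time 2 thus yields $(r/8)\,V(\boldsymbol\rho)\sum_iA_iB_{i+\boldsymbol\rho}$, as claimed.

## Appendix C: Interactions reachable with ground frames

Let $h_g$ be the restriction of $h$ to the ground manifold. By Eq. (7), the nonnegative combinations of ground-frame interactions form a linear subspace of $\mathcal H_{13}$. This subspace is invariant under SU(13).

The space $\mathcal H_{13}$ is the symmetric square of the adjoint representation. It splits into four inequivalent irreducible parts, of dimensions 1, 168, 5915 and 8112. The first is measured by $\sigma$. It therefore suffices to show that $h_g$ has a nonzero component in each of the other three.

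*Dimension 168.* The equivariant map $H\mapsto\operatorname{tr}_2(FH)$ sends $h_g$ to $(3J_z^2-42)/2$. This matrix is traceless and nonzero, so the adjoint component is nonzero.

*Dimension 5915.* This part contains the operators $|\chi_1\wedge\chi_2\rangle\langle\phi_1\wedge\phi_2|$ built from four orthonormal vectors. We have

$$\langle1\wedge3|h_g|0\wedge4\rangle=-\tfrac14\sqrt{42\cdot30}\neq0.$$

*Dimension 8112.* This part contains the operators $|\chi\chi\rangle\langle\phi\phi|$ with $\chi\perp\phi$. For $\phi=|0\rangle$ and $\chi=(|1\rangle+|-1\rangle)/\sqrt2$, we have $\langle\chi\chi|h_g|\phi\phi\rangle=-21/2\neq0$.

## Appendix D: Bounds on the isotropic part

Write the rank-13 projector $P=WW^\dagger$ in ground and clock blocks,

$$P=\begin{pmatrix}1-E&C^\dagger\\C&E'\end{pmatrix}.$$

Then $0\le E,E'\le1$, both have rank at most 13, and $\operatorname{tr}E=\operatorname{tr}E'=w$. The relation $P^2=P$ gives $C^\dagger C=E-E^2$ and $CC^\dagger=E'-E'^2$. In particular, $\operatorname{tr}E^2=\operatorname{tr}E'^2$, and we call this number $w_2$.

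For $X=E$ or $E'$, define $v(X,M)=\operatorname{tr}(XMXM)-(\operatorname{tr}XM)^2/13$. The Cauchy–Schwarz inequality gives

$$0\le v(X,M)\le\operatorname{tr}(XMXM)\le\operatorname{tr}(X^2M^2).$$

The first step uses that $X^{1/2}MX^{1/2}$ has rank at most 13. Inserting the blocks into Eqs. (1) and (3), and using $\sum_aJ_a^2=42$, we find

$$\begin{aligned}\sigma(h_W)={}&\operatorname{tr}E(42-3J_z^2)+2r\operatorname{tr}(C^\dagger J'_zCJ_z)\\&+v(E,J_z)+r^2v(E',J'_z)+\frac{2r}{13}\operatorname{tr}(EJ_z)\operatorname{tr}(E'J'_z)\\&-\frac12\sum_{a=x,y}\left[v(E,J_a)+r^2v(E',J'_a)\right].\end{aligned}\tag{D1}$$

*Upper bound.* The third line is nonpositive. The second line equals

$$\operatorname{tr}(EJ_zEJ_z)+r^2\operatorname{tr}(E'J'_zE'J'_z)-(\operatorname{tr}PZ)^2/13,$$

which is at most $\operatorname{tr}(E^2J_z^2)+r^2\operatorname{tr}(E'^2J_z'^2)$. The cross term obeys

$$2r\operatorname{tr}(C^\dagger J'_zCJ_z)\le\operatorname{tr}[(E-E^2)J_z^2]+r^2\operatorname{tr}[(E'-E'^2)J_z'^2].$$

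Adding these estimates gives

$$\sigma(h_W)\le\operatorname{tr}E(42-2J_z^2)+r^2\operatorname{tr}(E'J_z'^2)\le(42+49r^2)\,w.$$

*Lower bound.* We drop the two nonnegative terms $v$ in the second line. With $L=36-J_z^2\ge0$ and $E^2\le E$,

$$\operatorname{tr}E(42-3J_z^2)-\tfrac12\sum_{a=x,y}v(E,J_a)\ge-66w+3\operatorname{tr}EL-3w_2-\tfrac12\operatorname{tr}E^2L\ge-66w-3w_2.$$

Three terms remain:

- The cross term is at least $-84r\operatorname{tr}C^\dagger C=-84r(w-w_2)$, since $\|J_z\|=6$ and $\|J'_z\|=7$.
- The product of traces is at least $-\frac{2r}{13}\sqrt{182\cdot280}\,w_2\ge-35r\,w_2$, since $\operatorname{tr}J_z^2=182$ and $\operatorname{tr}J_z'^2=280$.
- The transverse clock terms are at least $-28r^2w_2$, since $J_x'^2+J_y'^2\le56$.

Altogether,

$$\sigma(h_W)\ge-(66+84r)\,w+(49r-3-28r^2)\,w_2.$$

The last coefficient is positive, about 17.2, which proves Eq. (16).
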